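# Point–hyperplane incidences below the Apfelbaum–Sharir bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of incidences between $m$ points and $n$ hyperplanes in $\mathbb F^d$ when the incidence graph is $K_{s,s}$-free. In characteristic zero, for every $d\ge3$ and throughout the nontrivial range, we obtain a power improvement on both the Milojević–Sudakov–Tomon bound and the Apfelbaum–Sharir bound. Our bound is sharp over $\mathbb R$ in an unbalanced range. For $m=n$ we lower the exponent from $2-2/(d+1)$ to $2-(3.146\ldots-o(1))/d$. We also determine asymptotically the exponent governing the largest complete bipartite subgraph of a dense incidence graph, and we improve the Milojević–Sudakov–Tomon bound in large positive characteristic.

## 1. Introduction

Let $I=I(P,H)$ be the number of incidences between a set $P$ of $m$ points and a set $H$ of $n$ hyperplanes in $\mathbb F^d$. Call $(P,H)$ *$s$-free* if its incidence graph contains no $K_{s,s}$, where $s\ge2$. Implied constants may depend on $d$, $s$ and $\varepsilon$.

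### Previous results

Milojević, Sudakov and Tomon [MST, Theorem 1.2] proved that over every field an $s$-free configuration satisfies
$$I=O\Big(m+n+\max_{2\le t\le d}\min\big\{m^{1-\frac1{d+2-t}}n,\ mn^{1-\frac1t}\big\}\Big).\tag{1}$$
This is sharp if the field may depend on $m$ and $n$. They asked whether it can be improved using information about the field.

Over $\mathbb R$, Apfelbaum and Sharir [AS], refining work of Chazelle [Ch] and of Brass and Knauer [BK], proved
$$I=O\big((mn)^{\frac d{d+1}}+m+n\big).\tag{2}$$
This is always at least as strong as (1). To my knowledge it has not been improved for any $d\ge 3$. Stronger bounds are known under stronger hypotheses. For example, Fox, Pach, Sheffer, Suk and Zahl [FPSSZ] obtain $O(m^{\frac{2d-2}{2d-1}+\varepsilon}n^{\frac d{2d-1}}+m+n)$ when any *two* points lie in boundedly many hyperplanes.

Sudakov and Tomon [ST], following [BK, BCV], gave real constructions with $(mn)^{1-(2+o(1))/d}$ incidences. Sheffer [Sh] obtained $(mn)^{1-2/(d+4)-\varepsilon}$ in the unbalanced case $n\approx m^{3/(d+1)}$.

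In the plane, Lewko [Le] recently proved that over any field of characteristic $p$,
$$I\le3(mn)^{2/3}+m+n+2mn/p,\tag{3}$$
where the last term is omitted in characteristic zero. Miao and Xie [MX] independently obtained a similar estimate.

### New results

Theorems 1, 2 and 4 are stated over $\mathbb R$. They also hold over **every field of characteristic zero**, with an extra factor $(mn)^\varepsilon$ in the upper bounds of Theorems 1 and 2, and an extra factor $\delta^\varepsilon$ in Theorem 4.

**Theorem 1.** *Let $d\ge3$. Every $s$-free configuration in $\mathbb R^d$ satisfies*
$$I=O\Big(m^{\frac{2d-2}{2d-1}}n^{\frac d{2d-1}}+m^{\frac{2d^2-2d}{2d^2-1}}n^{\frac{2d^2-2d+1}{2d^2-1}}+m+n\Big).$$
*If $s\ge s_0(d)$ and $m\ge n^{d-1-\frac1{2d-2}}$, the maximum of $I$ is $\Theta\big(m^{\frac{2d-2}{2d-1}}n^{\frac d{2d-1}}+m\big)$. Both statements also hold with $m$ and $n$ exchanged.*

The ratios of the first two terms to $(mn)^{d/(d+1)}$ are
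$$(m/n^d)^{\frac{d-2}{(d+1)(2d-1)}}\qquad\text{and}\qquad(n/m^d)^{\frac1{(d+1)(2d^2-1)}}.$$
So Theorem 1 beats (1) and (2) by a power whenever $n=m^\alpha$ with $1/d<\alpha<d$. Outside this range those bounds are already linear.

For $m=n$ we can do better.

**Theorem 2.** *Let $c_*=3.146\ldots$ be the root greater than $1$ of $c-\ln c=2$. Every $s$-free configuration of $n$ points and $n$ hyperplanes in $\mathbb R^d$ has $O(n^{2-1/\theta_d})$ incidences, where*
$$\theta_3=\tfrac{17}9,\qquad\theta_4=\tfrac73,\qquad\theta_5=\tfrac{19}7,\qquad\theta_d=d/c_*+O(\sqrt d)\ \text{ as }d\to\infty,$$
*and $\theta_d$ does not depend on $s$.*

The bound (2) corresponds to $\theta_d=(d+1)/2$. The next theorem shows that one cannot go below $d/4$. Its last assertion improves the exponent of [ST] for every $d\ge4$.

**Theorem 3.** *Let $1\le t\le d-1$, $s\ge s_0(d)$ and $A,B\ge1$. There is an $s$-free configuration in $\mathbb R^d$ with at most $A^{d-t+1}B$ points, at most $AB^{t+1}$ hyperplanes, and $\Omega(A^{d-t+1}B^{t+1})$ incidences. In particular, $n$ points and $n$ hyperplanes can have $\Omega(n^{2-1/\theta})$ incidences with $\theta=1+\lfloor d^2/4\rfloor/d$.*

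The exponents of $n$ for $m=n$ compare as follows. A gap remains in this balanced case.

| $d$ | lower, [ST] | lower, Theorem 3 | upper, Theorem 2 | upper, (2) | upper, (1) |
|---|---|---|---|---|---|
| 3 | 7/5 | 7/5 | **25/17** | 3/2 | 3/2 |
| 4 | 49/33 | **3/2** | **11/7** | 8/5 | 5/3 |
| 5 | 43/28 | **17/11** | **31/19** | 5/3 | 5/3 |

Now drop the $s$-free hypothesis and suppose that $I\ge\delta mn$, with $\delta$ not too small in terms of $m,n$. Over $\mathbb R$, Apfelbaum and Sharir [AS] found a complete bipartite subgraph, or *biclique*, with $\Omega(\delta^{d-1}mn)$ edges. They also showed that the exponent cannot be reduced below $(d+1)/2$. Do [Do] closed this gap for $d=4,5$, up to logarithms. Over arbitrary fields the exponent $d-1$ is correct [MST, Theorem 1.3].

**Theorem 4.** *Let $\gamma_d=1+\frac12\sum_{i=1}^d(1+\frac1i)=\frac d2+\frac12\ln d+O(1)$. If at most $m$ points and at most $n$ hyperplanes in $\mathbb R^d$ have at least $\delta mn$ incidences, then the incidence graph contains a biclique with $\Omega(\delta^{\gamma_d}mn)$ edges.*

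This improves the exponent $d-1$ for all $d\ge7$. It shows that the true exponent in characteristic zero is $d/2+O(\log d)$.

Finally, we extend (3) to all dimensions.

**Theorem 5.** *Let $d\ge2$. Over a field of characteristic $p$, every $s$-free configuration satisfies*
$$I=O\big((mn)^{\frac d{d+1}}+m+n+mn/p\big),$$
*where the last term is omitted in characteristic zero.*

### Method

The argument of [MST] passes to the hyperplanes through *random* points. We pass instead to the hyperplanes through a *cluster* of points lying in one part of a space partition. Such clusters lie in many more hyperplanes. We then project from the cluster and repeat, and the gains accumulate.

The device of repeatedly projecting along close points is borrowed from Zakharov's work on Heilbronn's problem [Za]. The dual partition in Section 4 follows a standard pattern, as in [ArS]. Section 6 uses the notion of degeneracy of Elekes and Tóth [ET], as do [AS, Do].

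## 2. Configurations and a covering lemma

A *$d$-configuration* consists of finite families of points and hyperplanes in $\mathbb P^d(\mathbb F)$. Repetitions are allowed and are counted with multiplicity. A $0$-configuration has no incidences. We prove the upper bounds and Theorem 4 in this generality.

Points and hyperplanes may be exchanged by duality. We may extend $\mathbb F$ to an infinite field and work in a generic affine chart. A configuration in characteristic zero is defined over a finitely generated field, so it can be realised over $\mathbb C$.

We use three elementary operations.

- **Quotient.** Let $T$ consist of $a\le d$ projectively independent points, and let $H_T$ be the family of members of $H$ containing $T$. Projection from $\operatorname{span}T$ turns $H_T$ and the points outside $\operatorname{span}T$ into a $(d-a)$-configuration with the same incidences.
- **Section.** The containment graph between finitely many lines and hyperplanes of $\mathbb P^d$ is the incidence graph of a $(d-1)$-configuration. To see this, intersect with a generic hyperplane.
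- **Projection.** The incidence graph between finitely many points and $j$-flats of $\mathbb P^d$, with $j<d$, is that of a $(j+1)$-configuration. To see this, project generically to $\mathbb P^{j+1}$.

A *star* is a pair $(h,S)$, where $h\in H$ and $S\subseteq P$ lies in $h$. Its edges are the incidences $(x,h)$ with $x\in S$.

**Lemma 6.** *Let $d\ge1$. Let $\mathbb F=\mathbb R$ and $\varepsilon=0$, or let $\mathbb F=\mathbb C$ and $\varepsilon>0$. There is $C=C(d,\varepsilon)$ with the following property. Let $(P,H)$ be a $d$-configuration, let $\mu$ be a positive integer, and let $R\ge\max(1,|P|/\mu)$. Then the incidences can be covered by blocks $P_i\times H_i\subseteq P\times H$, each designated as one of two types:*

- *complete: $|P_i|\ge\mu$ and every pair in the block is an incidence;*
- *small: $|P_i|\le\mu$.*

*Moreover,*
$$\sum_{\text{all }i}|P_i|\le CR^\varepsilon|P|,\qquad\sum_{\text{small }i}|H_i|\le CR^{1-1/d+\varepsilon}|H|.\tag{4}$$

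*Proof over $\mathbb R$.* The cases $\mu=1$ and $|P|\le\mu$ are trivial. Otherwise we use Matoušek's partition theorem [Ma]: a set of $M>\mu\ge2$ points in $\mathbb R^d$ can be partitioned into classes of size in $[\mu,2\mu)$ so that any hyperplane has points strictly on both sides in only $O((M/\mu)^{1-1/d})$ classes. For $d=1$ this is obvious.

Thicken each $h\in H$ to an open slab whose closure contains no point of $P$ outside $h$. Perturb the points slightly to make them distinct, and apply the theorem. Then each $h$ contains some but not all points of only $O(R^{1-1/d})$ classes.

Each class forms a complete block with the hyperplanes containing all of it. Its two halves form small blocks with the hyperplanes containing some but not all of it. ∎

*Proof over $\mathbb C$.* We use constant-degree partitioning as in [SoT], and complex tangent directions as in [SSZ]. We need the following facts.

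**(a)** A semialgebraic set of bounded complexity is a disjoint union of boundedly many $C^1$ cells of bounded complexity. An $e$-dimensional cell is a $C^1$ manifold that some coordinate projection maps injectively to $\mathbb R^e$. A semialgebraic set of bounded complexity also lies in a real variety of the same dimension and bounded complexity. These facts are standard; see [BCR, vdD].

**(b)** For a finite multiset in $\mathbb R^e$ and $D\ge1$, there is a nonzero polynomial $f$ of degree at most $D$ such that each component of $\mathbb R^e\setminus Z(f)$ contains an $O(D^{-e})$ fraction of the multiset [GK].

**(c)** If $\deg f\le D$, a real variety of dimension at most $e'$ and bounded complexity meets $O(D^{e'})$ components of $\mathbb R^e\setminus Z(f)$ [BB].

We induct on $d$. For fixed $d$, we prove by induction on $e$ that the lemma holds when $P$ lies in a semialgebraic set $V\subseteq\mathbb C^d=\mathbb R^{2d}$ of dimension at most $e$. Here $C$ may also depend on the complexity of $V$. The case $V=\mathbb C^d$ is the lemma.

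If $e=0$, then $V$ is a finite set of bounded size. For each $z\in V$, take the block formed by the copies of $z$ and the hyperplanes through $z$. It is complete or small.

Let $e\ge1$. By (a), we may assume that $V$ is a single $e$-dimensional cell, with injective projection $\pi:V\to\mathbb R^e$. For each $x\in P$ choose a complex line $\ell_x$ through $x$, and define $e'$, as follows.

- If $e>d$, then $T_xV\cap iT_xV\ne0$. Take $\ell_x\subseteq x+T_xV$ and put $e'=e-2$.
- If $e\le d$, let the direction of $\ell_x$ be any nonzero vector of $T_xV$, and put $e'=e-1$.

In both cases $e'\le e(1-1/d)$.

Call an incidence $(x,h)$ *tangential* if $\ell_x\subseteq h$. There are none if $d=1$. Otherwise, by Section, they form the incidence graph of a $(d-1)$-configuration, and we cover them by induction on $d$. Complete blocks of that configuration are also complete for $(P,H)$.

Suppose that $(x,h)$ is not tangential. The differential of the equation of $h$, restricted to $T_xV$, has real rank at least $e-e'$. So $V\cap h$ has dimension at most $e'$ near $x$. Decompose $V\cap h$ into cells and keep those of dimension at most $e'$. By (a), their images under $\pi$ lie in a variety $Y_h$ of dimension at most $e'$ and bounded complexity. Thus $\pi(x)\in Y_h$ for every nontangential incidence $(x,h)$.

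Apply (b) to $\pi(P)$. For some $c\ge1$ independent of $D$, each component contains at most $\lambda|P|$ points, where $\lambda=cD^{-e}$, and each $Y_h$ meets at most $cD^{e'}$ components. Fix $D$ so large that $c^2\lambda^\varepsilon\le1/2$.

The set $V\cap\pi^{-1}(Z(f))$ has dimension less than $e$ and bounded complexity. We cover the incidences of its points by induction on $e$. This cover and the cover of the tangential incidences together satisfy (4) with some constant $C'$.

We now prove (4) with $C=\max(2C',2/\lambda)$, by induction on $\lceil\log_{1/\lambda}R\rceil$. If $R\le1/\lambda$, split $P$ into at most $\lceil R\rceil$ sets of size at most $\mu$, and pair each with $H$.

Otherwise, for each component, apply the induction hypothesis with parameter $\lambda R$ to its points and to those $h$ for which $Y_h$ meets it. The total contributions to the two sums in (4) are at most $C(\lambda R)^\varepsilon|P|$ and
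$$C(\lambda R)^{1-1/d+\varepsilon}\,cD^{e'}|H|\le c^2\lambda^\varepsilon\, CR^{1-1/d+\varepsilon}|H|.$$
Each is at most half of the allowed amount. Since $C'\le C/2$, this proves (4). ∎

**Notation for Sections 3–5.** The field is $\mathbb R$ or $\mathbb C$, with $\varepsilon$ as in Lemma 6. Put $L=C(m+n)^{2\varepsilon}$, where $m,n$ are the sizes of the original configuration and $C\ge1$ works in Lemma 6 for all dimensions up to $d$.

We write $X\lesssim Y$ for $X\le KL^KY$, where $K=K(d,s)$. Over $\mathbb R$ this means $X=O(Y)$. Over $\mathbb C$ we take $\varepsilon$ small and rescale it at the end.

## 3. Clusters

**Lemma 7.** *Let $d\ge2$, $1\le a\le d$ and $4s\le k\le m$. Put*
$$M_a=m^ak^{-(a-1)d/(d-1)}.$$
*Let $(P,H)$ be an $s$-free $d$-configuration with $|P|\le m$ and $I\ge k|H|$. Then there is a family $\mathcal F$ of edge-disjoint stars $(h,T)$, with each $T$ consisting of $a$ independent points, such that only $\lesssim M_a$ different sets $T$ occur and*
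$$I\lesssim m+M_a+|\mathcal F|.$$

*Proof.* If $k\le4sL$, put $\mu=m$ and use the single small block $P\times H$. Otherwise apply Lemma 6 with
$$R=\Big(\frac{k}{4sL}\Big)^{d/(d-1)}\le m^2,\qquad\mu=\max(s,\lceil m/R\rceil).$$
In both cases,
$$\sum_{\text{all }i}|P_i|\le Lm,\qquad\sum_{\text{small }i}|H_i|\le \frac{k|H|}{4s}\le\frac I{4s}.$$

A complete block has at least $s$ points, so it has fewer than $s$ hyperplanes. Complete blocks therefore contain at most $sLm$ incidences. We may assume that this is at most $I/4$, since otherwise $\mathcal F=\emptyset$ works.

Assign each remaining incidence to one small block containing it. For each small block $i$ and each $h\in H_i$, group the assigned incidences at $h$ into stars $(h,S)$ with $|S|=s$, leaving fewer than $s$ over. At most $I/4$ incidences are left over in total. We obtain at least $I/(2s)$ edge-disjoint stars, each inside a small block.

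If $\mu=s$, then each small block carries fewer than $s$ stars, by $s$-freeness. Hence $I\lesssim m$ and we are done. Otherwise $\mu\lesssim mk^{-d/(d-1)}$. The number of nonempty sets of at most $a$ points lying in a single small block is then at most
$$\sum_{\text{small }i}|P_i|^a\le Lm\mu^{a-1}\lesssim M_a.\tag{5}$$

For each star $(h,S)$ such that $S$ contains $a$ independent points, choose such a set $T\subseteq S$ and put $(h,T)$ into $\mathcal F$. By (5), only $\lesssim M_a$ sets $T$ occur.

For each other star, choose a maximal independent subset $T\subseteq S$. Its span contains the $s$ points of $S$, so $|H_T|<s$. The pair $(h,T)$ determines the star, by edge-disjointness. So by (5) there are $\lesssim M_a$ stars of this kind. ∎

## 4. The upper bounds in Theorem 1

Put $\alpha=\frac{2d-2}{2d-1}$ and $X(m,n)=m^\alpha(n^d)^{1-\alpha}$. This is the first term in Theorem 1.

**Proposition 8.** *For $d\ge3$, every $s$-free $d$-configuration satisfies*
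$$I\lesssim X(m,n)+n^{d-1}+m.$$

*Proof.* Let $k=I/n$. We may assume $k\ge4s$. Apply Lemma 7 with $a=2$. There are $\lesssim M_2$ stars $(h,T)\in\mathcal F$ with $|H_T|<s$.

Consider a star with $|H_T|\ge s$. The linear forms vanishing on $T$ form a space of dimension $d-1$. So we can choose $h_1=h,h_2,\dots,h_{d-1}\in H_T$, possibly with repetitions, whose equations span those of all members of $H_T$.

The flat $h_1\cap\dots\cap h_{d-1}$ contains $T$. It lies in at least $s$ members of $H$, so it contains fewer than $s$ points of $P$. Stars with the same hyperplane have disjoint point sets. Hence each tuple $(h_1,\dots,h_{d-1})$ arises from fewer than $s$ stars.

It follows that
$$I\lesssim m+n^{d-1}+m^2(n/I)^{d/(d-1)}.$$
If the last term dominates, then $I\lesssim X(m,n)$. ∎

To prove Theorem 1, let $g=2d^2-4d+1$. If $m^{2d-2}\ge n^g$, that is, if $m\ge n^{d-1-1/(2d-2)}$, then $n^{d-1}\le X(m,n)$. Proposition 8 gives $I\lesssim X(m,n)+m$, as claimed in this range.

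Suppose now that $m^{2d-2}<n^g$. For $1\le R\le n$, put $m'=mR^{-1/d}$ and $n'=n/R$. Apply Lemma 6 to the dual configuration, with $\mu=\lceil sn'\rceil\ge s$. The complete blocks contain $\lesssim n$ incidences. The small blocks satisfy
$$|H_i|\lesssim n',\qquad\sum|H_i|\lesssim Rn',\qquad\sum|P_i|\lesssim Rm'.$$
By Hölder's inequality,
$$\sum X(|P_i|,|H_i|)\le\Big(\sum|P_i|\Big)^\alpha\Big(\sum|H_i|^d\Big)^{1-\alpha}\lesssim R\,X(m',n').$$
Applying Proposition 8 in each small block therefore gives
$$I\lesssim R\big(X(m',n')+(n')^{d-1}+m'\big).\tag{6}$$

The inequality $X(m',n')\le(n')^{d-1}$ is equivalent to $(m')^{2d-2}\le(n')^g$. Since $g-\frac{2d-2}d=\frac{(d-2)(2d^2-1)}d$, it holds exactly when $R\le R_0$, where
$$R_0^{\,d-2}=\big(n^g/m^{2d-2}\big)^{d/(2d^2-1)}>1.$$

Take $R=\min(R_0,n)$. The quantity $X(m',n')$ is a weighted geometric mean of $m'$ and $(n')^d$, and it is at most $(n')^d$. Hence $m'\le X(m',n')\le(n')^{d-1}$. Now (6) gives
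$$I\lesssim\frac{n^{d-1}}{R^{d-2}}\le n+\frac{n^{d-1}}{R_0^{\,d-2}}=n+m^{\frac{2d^2-2d}{2d^2-1}}n^{\frac{2d^2-2d+1}{2d^2-1}}.$$
This proves the upper bounds in Theorem 1. The matching lower bound is proved in Section 7. ∎

## 5. Proof of Theorem 2

The case $d=3$ is Theorem 1 with $m=n$.

Fix a large $n$. Let $N_d(k)$ be the maximum of $|H|$ over $s$-free $d$-configurations with $|P|,|H|\le n$ in which every hyperplane contains at least $k$ points. Thus $N_0(k)=0$. Throughout this section, $q=n/k$.

**Proposition 9.** *For $d\ge2$, $1\le a\le d$ and $4s\le k\le n$,*
$$N_d(k)\lesssim q+q^ak^{-\frac{a-1}{d-1}}\big(1+N_{d-a}(k/2)\big).$$

*Proof.* Apply Lemma 7 with $m=n$, and consider a set $T$ occurring in $\mathcal F$. If $|H_T|\ge s$, then $\operatorname{span}T$ contains fewer than $s\le k/2$ points of $P$. The quotient by $T$ is then an $s$-free $(d-a)$-configuration in which every hyperplane contains at least $k/2$ points.

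So in all cases $|H_T|\le s+N_{d-a}(k/2)$. Therefore
$$k|H|\le I\lesssim n+M_a\big(1+N_{d-a}(k/2)\big).$$
Divide by $k$, noting that $M_a/k=q^ak^{-(a-1)/(d-1)}$. ∎

We convert bounds on $N_d$ into incidence bounds as follows. Let $k_0\in[n^{1/3},n]$. Suppose that $N_d(k)\lesssim F(k)$ for $k_0\le k\le n$, where $F$ is a fixed sum of terms $q^ik^{-\sigma}$ with $i\ge1$ and $\sigma\ge0$. If $F(k_0)\lesssim n$, then
$$I\le nk_0+\sum_{j\ge0:\ 2^jk_0\le n}2^{j+1}k_0N_d(2^jk_0)\lesssim nk_0.\tag{7}$$
Indeed, the term $q$ contributes $\lesssim n\log n$, and every other term gives a decreasing geometric series.

**Dimensions 4 and 5.** Apply Theorem 1 with $d=3$, together with $I\ge k|H|$. For $k\ge n^{1/3}$, the term $|H|$ can be absorbed into the left side, and we get
$$N_3(k)\lesssim q^3k^{-5/4}+q^2k^{-1/2}+q.$$
For $k\ge 2n^{1/3}$, Proposition 9 with $(d,a)=(4,1)$ and $(5,2)$ now gives
$$N_4(k)\lesssim q^4k^{-5/4}+q^3k^{-1/2}+q^2,$$
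$$N_5(k)\lesssim q^5k^{-3/2}+q^4k^{-3/4}+q^3k^{-1/4}+q.$$
The right sides are $O(n)$ at $k_0=n^{4/7}$ and $k_0=n^{12/19}$ respectively. So (7) gives $I\lesssim n^{11/7}$ and $I\lesssim n^{31/19}$.

**Large $d$.** Put $a=\lceil\sqrt d\rceil$, $d_j=d-ja$ and $\eta=1-6/\sqrt d$. Let $J$ be the first index with $d_J\le d/4$. For large $d$ we have $d_J\ge2$ and $\eta>0$. For $i<J$,
$$\frac{a-1}{d_i-1}\ge\Big(1-\frac1a\Big)\Big(1-\frac a{d_i}\Big)\frac a{d_{i+1}}\ge\eta\ln\frac{d_i}{d_{i+1}}.$$
Hence, for $0\le j\le J$,
$$\sigma_j:=\sum_{i<j}\frac{a-1}{d_i-1}\ge\eta\ln\frac d{d_j}.$$

Apply Proposition 9 with cluster size $a$ in dimensions $d_0,\dots,d_{J-1}$. Then apply it with cluster size $d_J$ in dimension $d_J$. The repeated halving of $k$ costs only a constant factor. For $k\ge n^{1/3}$ we get
$$N_d(k)\lesssim\sum_{j=0}^Jq^{1+d-d_j}k^{-\sigma_j}+q^dk^{-\sigma_J-1}.\tag{8}$$

Put $\kappa=d/(c_*\eta)$ and $k_0=n^{\kappa/(\kappa+1)}$. At $k=k_0$ we have $k=q^\kappa$ and $n=q^{\kappa+1}$. Since $\kappa\ge d/4\ge d_J$, the last term of (8) is at most the term with $j=J$.

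The exponent of $q$ in the $j$th term is at most
$$\max_{y>0}\Big(1+d-y-\frac d{c_*}\ln\frac dy\Big)=1+\frac d{c_*}(c_*-1-\ln c_*)=1+\frac d{c_*}\le1+\kappa,$$
where the maximum is attained at $y=d/c_*$.

Thus the right side of (8) is $O(n)$ at $k_0$. By (7), $I\lesssim n^{2-1/(\kappa+1)}$. Finally, $\kappa+1=d/c_*+O(\sqrt d)$. ∎

## 6. Proof of Theorem 4

Put $q=1/\delta$. In this section $\gtrsim$ hides a constant depending on $d$ and, over $\mathbb C$, a factor $C(d,\varepsilon)q^{O_d(\varepsilon)}$. We induct on $d$. The case $d=0$, with $\gamma_0=1$, is vacuous.

Delete the hyperplanes containing fewer than $m/(2q)$ points. At least $mn/(2q)$ incidences remain. Put
$$\xi_d=0,\qquad\xi_j=\frac12+\frac1{2j}-\frac1{2d}\quad(1\le j\le d-1).$$
These numbers lie in $[0,1]$ and decrease with $j$. Direct calculation gives
$$2+\sum_{j=1}^{d-1}\xi_j=\gamma_d,\qquad 1+j(1-\xi_j)=\frac{j+1}2+\frac j{2d}\le\gamma_d-\gamma_{d-j-1}\quad(1\le j<d).\tag{9}$$

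**A sufficient condition.** It is enough to find $1\le j\le d-1$ and a set $T$ of $j+1$ independent points with
$$|H_T|\gtrsim nq^{-1-j(1-\xi_j)}.\tag{10}$$
Indeed, if $\operatorname{span}T$ contains at least $m/(4q)$ points, they form a biclique with $H_T$. Otherwise the quotient by $T$ has at least $m|H_T|/(4q)$ incidences, and the induction hypothesis applies to it.

Since $\gamma_{d-j-1}\ge1$, either case gives a biclique with $\gtrsim q^{-\gamma_{d-j-1}}m|H_T|$ edges. By (9), this is $\gtrsim q^{-\gamma_d}mn$.

**A descent.** Put $\lambda_j=q^{\xi_j-\xi_{j+1}}\ge1$, and define
$$\mu_{d-1}=m,\qquad\tau_{d-1}=m/q,\qquad\mu_{j-1}=\mu_j/\lambda_j^{j+1},\qquad\tau_{j-1}=\tau_j/\lambda_j^j.$$
Then $\tau_{j-1}/\mu_{j-1}=q^{\xi_j-1}$, and by (9),
$$\mu_j\ge\tau_j\ge\tau_0=mq^{1-\gamma_d}.$$
We seek a biclique with $\gtrsim\tau_0n/q$ edges. If $\tau_0<1$, a point of maximum degree suffices. So assume $\tau_0\ge1$.

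A *state of level $j$* consists of a nonempty $Q\subseteq P$ with $|Q|\le\lceil\mu_j\rceil$, together with a family $\mathcal S$ of edge-disjoint stars $(h,S)$ with $S\subseteq Q$, such that:

- each $S$ lies in a $j$-flat and has $|S|\gtrsim\tau_j$;
- the total number $E$ of star edges is $\gtrsim|Q|n/q$.

Taking $Q=P$ and the full star of each hyperplane gives a state of level $d-1$.

A state of level $0$ finishes the proof. In such a state some point lies in $\gtrsim n/q$ stars, and it has $\gtrsim\tau_0$ copies in $P$.

It remains to show that a state of level $j\ge1$ either finishes the proof or yields a state of level $j-1$. For each star choose a $j$-flat that contains $S$ and lies in $h$. By Projection, $Q$ and these flats form a $(j+1)$-configuration. Apply Lemma 6 to it, with $\mu=\lceil\mu_{j-1}\rceil$ and $R=2\lambda_j^{j+1}$. Assign each star edge to one block covering it. The point sets $Q_i$ of the blocks satisfy $\sum|Q_i|\lesssim|Q|$.

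Suppose that at least $E/2$ edges are assigned to complete blocks. Then some complete block receives $\gtrsim|Q_i|n/q$ edges. These are distinct incidences of $(P,H)$, so $Q_i$ lies in $\gtrsim n/q$ members of $H$. As $|Q_i|\ge\mu_{j-1}\ge\tau_0$, we are done.

Otherwise, split the edges assigned to small blocks into *pieces*, according to their star and their block. The number of pieces is
$$\lesssim\lambda_j^j|\mathcal S|\lesssim E/\tau_{j-1}.$$
Discard the pieces of less than half the average size. The remaining pieces have size $\gtrsim\tau_{j-1}$ and carry at least $E/4$ edges. So some small block, with nonempty point set $Q'$, has $\gtrsim|Q'|n/q$ edges in remaining pieces. Consider only these pieces.

Call a piece *degenerate* if at least half of its points lie in a $(j-1)$-flat. If degenerate pieces carry at least half of the edges, shrink each to its part in such a flat. This gives a state of level $j-1$.

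Otherwise nondegenerate pieces carry at least half of the edges. A nondegenerate piece with point set $S$ contains at least $|S|(|S|/2)^j$ ordered independent $(j+1)$-tuples. Summed over pieces, the number of such tuples is $\gtrsim|Q'|(n/q)\tau_{j-1}^j$.

There are at most $|Q'|(2\mu_{j-1})^j$ ordered $(j+1)$-tuples in $Q'$. So some independent tuple lies in
$$\gtrsim\frac nq\Big(\frac{\tau_{j-1}}{\mu_{j-1}}\Big)^j=nq^{-1-j(1-\xi_j)}$$
pieces. These pieces belong to different members of $H$, by edge-disjointness. This gives (10) and completes the proof. ∎

## 7. Proof of Theorem 3

We combine an Elekes-type grid with subspace evasive sets, which are also used in [BK, BCV, ST, MST].

Dvir and Lovett [DL] proved the following; see also [ST]. For each $e$ there is $s_0$ such that, for $0\le j<e$ and every large prime $p$, the space $\mathbb F_p^e$ contains at least $p^{e-j}/3$ points with fewer than $s_0$ in any $j$-flat. Lifting to $\{0,\dots,p-1\}^e$ preserves this property for real $j$-flats, because reduction modulo $p$ cannot increase rank.

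Take $e=d-1$. By Bertrand's postulate there are sets of integer points as follows. (If $A$ or $B$ is bounded, use a single point.)

- $U\subseteq[0,A]^{d-1}$ has size $\Theta(A^{d-t})$, with fewer than $s$ points in any $(t-1)$-flat.
- $W\subseteq[0,B]^{d-1}$ has size $\Theta(B^t)$, with fewer than $s$ points in any $(d-1-t)$-flat.

Let $P$ consist of the points $(u,z)$ with $u\in U$ and $z\in\mathbb Z\cap[0,dAB]$. Let $H$ consist of the hyperplanes $z=\langle u,w\rangle+b$ with $w\in W$ and $b\in\mathbb Z\cap[0,AB]$. Each hyperplane contains $|U|$ points. Hence
$$|P|=\Theta(A^{d-t+1}B),\qquad|H|=\Theta(AB^{t+1}),\qquad I=\Theta(A^{d-t+1}B^{t+1}).$$

In a copy of $K_{s,s}$, the $s$ vectors $u$ would be distinct, and so would the $s$ vectors $w$. They would satisfy $\langle u-u',w-w'\rangle=0$. The differences $u-u'$ span at least $t$ dimensions, and the differences $w-w'$ span at least $d-t$. Such orthogonal subspaces do not exist in $\mathbb R^{d-1}$. So the configuration is $s$-free. Passing to random subsets of constant density gives the stated sizes.

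For $m=n$, take $t=\lfloor d/2\rfloor$ and $A^{d-t}=B^t$. Then $n=(AB)^{1+t(d-t)/d}$ and $I=\Omega(n^2/(AB))$. This proves Theorem 3. ∎

For the lower bound in Theorem 1, suppose first that $n^{1/2}\le m\le n^d$. Take
$$t=1,\qquad A=(m^2/n)^{1/(2d-1)},\qquad B=(n^d/m)^{1/(2d-1)}.$$
Then $A^dB=m$ and $AB^2=n$, so $I=\Omega(mB)=\Omega(X(m,n))$. For $m>n^d$ we have $X(m,n)<m$, and placing all points on exactly one of the hyperplanes gives $m$ incidences. ∎

## 8. Proof of Theorem 5

A point or hyperplane of multiplicity at least $s$ has degree less than $s$. Deleting all such elements loses at most $s(m+n)$ incidences. So assume that all multiplicities are less than $s$. For $d=2$ the theorem now follows from (3).

Let $d\ge3$, and assume by duality that $m\le n$. For $x\in P$, let $H_x$ be the family of hyperplanes through $x$, and let $n_x=|H_x|$. The copies of $x$ have at most $sn_x$ incidences with $H_x$. The induction hypothesis, applied to the quotient by $x$, therefore gives
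$$I(P,H_x)=O\big((mn_x)^{1-1/d}+m+n_x+mn_x/p\big).$$
We have $\sum_xn_x=I$. By Cauchy–Schwarz and concavity,
$$\frac{I^2}n\le\sum_{h\in H}\deg(h)^2=\sum_{x\in P}I(P,H_x)=O\big(mI^{1-1/d}+m^2+I+mI/p\big).$$
Hence
$$I=O\big((mn)^{d/(d+1)}+m\sqrt n+n+mn/p\big).$$
Since $m\le n$ and $d\ge3$, we have $m\sqrt n\le(mn)^{3/4}\le(mn)^{d/(d+1)}$. ∎
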